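\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Short pulses of critical amplitude]{Global dynamics of the semilinear wave equation\\ with short pulses of critical amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\Phi_{tt}-\Delta\Phi=\pm|\Phi|^{p-1}\Phi$ in $\R^{1+3}$ for all $p>1+\sqrt2$. We prove that a non-radial outgoing pulse of width $\epsilon$ and amplitude $c\,\epsilon^{-1/p}$ can be added to any dispersed solution without destroying forward global existence. Dong, Wyatt and Zhao treated the amplitude $\epsilon^{1/2}$ and $p>5$. For the focusing sign, our amplitude and range of $p$ are optimal. We then show that pulses of amplitude $O(\epsilon^{-1/p})$ can imitate an arbitrary forcing term. Consequently, for either sign, every smooth compactly supported datum, however large, yields a global classical solution once finitely many suitable pulses are added to it. Moreover, global classical solutions are dense in $L^m_{\rm loc}([0,\infty)\times\R^3)$ if and only if $m<p$.
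\end{abstract}
\maketitle

\section{Introduction}

This paper concerns real-valued solutions in $\R^{1+3}$ of
\begin{equation}\label{eq:nlw}
\Phi_{tt}-\Delta\Phi=\mu F(\Phi),\qquad F(\Phi)=|\Phi|^{p-1}\Phi,\qquad p>1+\sqrt2 .
\end{equation}
The focusing case is $\mu=1$ and the defocusing case is $\mu=-1$. Data $\Phi[0]=(\Phi,\partial_t\Phi)|_{t=0}$ are given at time zero. A solution is \emph{global} if it is of class $C^2$ on $[0,\infty)\times\R^3$. The scaling $\Phi\mapsto\lambda^{2/(p-1)}\Phi(\lambda t,\lambda x)$ preserves the norms of $\dot H^{s_c}$ and $L^{p_c}$, where $s_c=\frac32-\frac2{p-1}$ and $p_c=\frac32(p-1)$. For $p>5$ we have $s_c>1$, and the energy does not control the solution.

We are interested in data of the form
\[
\Phi[0]=(\psi_0,\psi_1)+(w_0,w_1),
\]
where the second piece is a short pulse. In polar coordinates $x=r\omega$, the model is
\begin{equation}\label{eq:pulse}
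w_0=A\,h\big(\tfrac{r-1}{\epsilon},\omega\big),\qquad
w_1=-\partial_rw_0+B\,\tilde h\big(\tfrac{r-1}{\epsilon},\omega\big),\qquad h,\tilde h\in C_c^\infty((0,1)\times\mathbb S^2).
\end{equation}
Here $0<\epsilon\le\frac12$ is the width, $A\ge0$ is the amplitude, and $B\ge 0$ measures how far the pulse is from being outgoing. Dong, Wyatt and Zhao \cite{DWZ} proved global existence when $p>5$, $A=B=\epsilon^{1/2}$, and $(\psi_0,\psi_1)$ is a dispersed datum modelled on $(\epsilon^{1/2}g_0(\epsilon x),\epsilon^{3/2}g_1(\epsilon x))$. Their data are large in every $\dot H^s$, $s\ge0$, but small in $L^{p_c}$ and $L^\infty$.

We ask how large $A$ and $B$ may be, and whether the first piece has to be dispersed. In rough terms the answer is the following; see Theorems \ref{thm:global}--\ref{thm:shadow} for precise statements.

\begin{theorem}
A dispersed solution of \eqref{eq:nlw} remains global when an outgoing pulse of amplitude $c\,\epsilon^{-1/p}$ is added to it. For the focusing sign, this fails if $c$ is replaced by a large constant. For both signs, arbitrary data in $C_c^\infty$ can be made global by adding finitely many suitably chosen outgoing pulses of amplitude $O(\epsilon^{-1/p})$.
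\end{theorem}

\subsection{Previous work}
John \cite{John} proved that small localised data give global solutions for $p>1+\sqrt2$, and that this fails for $p<1+\sqrt2$. Schaeffer \cite{Sch} proved blow-up at the endpoint. Large focusing solutions can blow up \cite{Keller,Levine}. Real-valued blow-up for supercritical defocusing equations was recently obtained by Cadiot--Ionescu--Palasek \cite{CIP} and Shao--Wei--Zhang \cite{SWZ}. Their results concern dimensions $d\ge4$, and to our knowledge the problem is open for $d=3$.

Large global solutions in three dimensions were constructed by Krieger--Schlag \cite{KS} and Beceanu--Soffer \cite{BS1,BS2}. Apart from \cite{DWZ}, the closest precedent for Theorem \ref{thm:global} is the main result of \cite{BS1}. It uses radial outgoing data on a thin shell, for odd integers $p>3$, and these data are large in $L^m$ for $m>p$. The amplitude $\epsilon^{-1/p}$ is thus already visible there. We remove the symmetry and the restriction on $p$, allow a large background and a large incoming part, and prove that the threshold is sharp. The exponent $\frac{p-1}2$ in our condition on the incoming part is familiar from the radial theory; see Duyckaerts--Yang \cite{DY}.

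Short pulses go back to Christodoulou \cite{Chr}. For nonlinearities involving derivatives, see Miao--Pei--Yu \cite{MPY}, the critical exponents of Ding--Lu--Yin and Lu--Yin \cite{DLY,LY}, and the study of focusing pulses by Carles--Rauch \cite{CR}. In general relativity, high-frequency waves produce effective matter in the limit \cite{HL}, including shells of null dust \cite{LR}. Theorem \ref{thm:shadow} rests on a similar backreaction, but here the effective source turns out to be unconstrained. Sun--Tzvetkov \cite{ST} found a dense set of pathological data below the scaling regularity. We know of no earlier density theorem for data with global classical solutions in the focusing or the supercritical case.

\subsection{Main results and the proof}
Fix exponents $\kappa$ and $q$ with
\begin{equation}\label{eq:exponents}
\tfrac1p<\kappa<\min\{1,p-2\},\qquad 1<q\le p,\qquad q\ge\tfrac{p-1}2 .
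\end{equation}
Such a $\kappa$ exists precisely because $p>1+\sqrt2$. With $\jb s=1+|s|$, set
\[
\Theta(t,x)=\jb{t+r}^{-1}\jb{t-r}^{-\kappa},\qquad \Theta_L(t,x)=L^{-\frac2{p-1}}\,\Theta(t/L,x/L).
\]
We write $\bar f(r)=\sup_\omega|f(r\omega)|$, and $\Delta_\omega$ for the Laplacian of $\mathbb S^2$. All data $(\Phi_0,\Phi_1)$ are assumed to lie in $C^3\times C^2$, with $\Phi_0,\nabla\Phi_0,\Phi_1$ bounded.

\begin{theorem}\label{thm:global}
Let $\mu=\pm1$ and $K>0$. There are $\eta_0,C>0$, depending only on $p,\kappa,q,K$, with the following property. Let $\psi$ be a global solution of \eqref{eq:nlw} with $|\psi|\le K\Theta_L$ for some $L\ge1$. Let $(w_0,w_1)$ be supported in $\{\frac12\le r\le2\}$ and satisfy
\begin{equation}\label{eq:small}
\eta:=\|\bar w_0\|_{L^p(dr)}+\|\overline{\Delta_\omega w_0}\|_{L^1(dr)}+\|\overline{w_1+\partial_rw_0}\|_{L^q(dr)}\le\eta_0 .
\end{equation}
Then the solution with data $\psi[0]+(w_0,w_1)$ is global, and
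\begin{equation}\label{eq:decay}
|\Phi-\psi-W|\le C\big(\eta+\min\{\eta\,r^{-1/q},\|b\|_{L^\infty}\}\big)\Theta .
\end{equation}
Here $W=\one_{r>t}\frac{r-t}r\,w_0((r-t)\omega)$ and $b=w_1+\partial_rw_0+w_0/r$.
\end{theorem}

\begin{remark}
For \eqref{eq:pulse} we have $\eta\lesssim A\epsilon^{1/p}+B\epsilon^{1/q}$. So we may take $A=c\,\epsilon^{-1/p}$ and, if $p>3$, $B=c\,\epsilon^{-2/(p-1)}$. As $\epsilon\to0$, these data are large in $L^m$ for every $m>p$, including $L^{p_c}$ when $p>3$. The constant $K$ need not be small. Theorem \ref{thm:global} contains \cite[Theorem 1.2]{DWZ}, with a better pointwise bound; see Section \ref{sec:DWZ}.
\end{remark}

\begin{theorem}\label{thm:blowup}
Let $\mu=1$, and let $\Phi[0]$ be given by \eqref{eq:pulse}.
\begin{enumerate}
\item Suppose that $B=0$ and $\int F(h(\sigma,\omega_0))\,d\sigma\ne0$ for some $\omega_0$. There are $C,C'>0$, depending only on $p$ and $h$, such that if
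\[
C\epsilon^{-1/p}\le A\le C^{-1}\epsilon^{-2/(p-1)},
\]
then $\Phi$ blows up no later than the time $C'(A^p\epsilon)^{-\frac{p-1}{p+1}}$.
\item Suppose that $A=0$ and $\tilde h=\tilde h(\sigma)\ge0$ with $\int\tilde h=1$. There is $C=C(p)$ such that $\Phi$ blows up if $B\ge C\epsilon^{-\min\{1,2/(p-1)\}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Hence, for the focusing sign, $L^p$ cannot be replaced in \eqref{eq:small} by any $L^m$ with $m<p$. For $p>3$, the endpoint $q=\frac{p-1}2$ cannot be lowered either. The range of $p$ is also optimal. Indeed, nonzero data $(0,w_1)$ with $w_1\ge0$ give nonnegative solutions, and these blow up for $p\le1+\sqrt2$ by \cite{John,Sch}.
\end{remark}

The last theorem has no smallness or dispersion hypothesis. We stress that the function $\Psi$ in it is not assumed to solve any equation.

\begin{theorem}\label{thm:shadow}
Let $\mu=\pm1$, $\Psi\in C_c^\infty([0,\infty)\times\R^3)$ and $\eta>0$. There are finitely many centres $y_j\in\R^3$, radii $\rho_j>0$ and profiles $h_j\in C_c^\infty(0,1)$ with the following property. Let
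\[
W^\epsilon(t,x)=\epsilon^{-1/p}\sum_j\frac1{|x-y_j|}\,h_j\Big(\frac{|x-y_j|-t-\rho_j}{\epsilon}\Big).
\]
For all sufficiently small $\epsilon$, the solution of \eqref{eq:nlw} with data $\Psi[0]+W^\epsilon[0]$ is global, and
\[
|\Phi-\Psi-W^\epsilon|\le\eta\,\Theta\qquad\text{on }[0,\infty)\times\R^3 .
\]
\end{theorem}

\begin{corollary}\label{cor:dense}
Let $\mu=\pm1$.
\begin{enumerate}
\item For $s<\frac12-\frac1p$, the data in $C_c^\infty\times C_c^\infty$ whose solution is global are dense in $H^s\times H^{s-1}$.
\item For $1\le m\le\infty$, global solutions are dense in $L^m_{\rm loc}([0,\infty)\times\R^3)$ if and only if $m<p$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\mu=1$, statement (i) is false when $s\ge1$. By Fatou's lemma, smooth data close in $H^1\times L^2$ to a datum of negative energy also have negative energy, so they blow up \cite{Levine}. We do not decide the range $\frac12-\frac1p\le s<1$. Nor do we decide whether \emph{every} pulse above the threshold is global for the supercritical defocusing equation; Theorem \ref{thm:shadow} indicates that this is a genuine large data problem. All our results are forward in time.
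\end{remark}

\paragraph{\textbf{Outline and novel ideas in the proof}}
We use no energy estimates. Instead we rely on the positivity of the fundamental solution, following John \cite{John} and, for large solutions, \cite{BS1,BS2}.
\smallskip

\textit{Part I: Dispersed solutions.} We prove a stability result in a weighted $L^\infty$ norm. A Gr\"onwall argument in the retarded time $t-r$ handles large backgrounds, uniformly in their scale $L$. The weight is nearly singular on the axis, which accommodates the focusing of the incoming part of the pulse.
\smallskip

\textit{Part II: The wake of a pulse.} For an outgoing pulse $W$, the source $F(W)$ is close to a measure on a light cone, of density about $A^p\epsilon$. It leaves behind a wake of that size, which does not oscillate. A small wake gives global existence. A large wake of one sign makes the focusing equation blow up.
\smallskip

\textit{Part III: Arbitrary data.} At the amplitude $\epsilon^{-1/p}$ the pulses tend to zero in $L^m$ for $m<p$, but their wakes persist. The key observation is that sources carried by cones with vertices in $\{t<0\}$ span a dense subspace of all sources in $\{t\ge0\}$. We prove this by duality and complex analysis, in the spirit of the theory of cyclic vectors for the backward shift \cite{DSS}. The pulses can then supply the force needed to make $\Psi$ a solution. Their mutual interactions are made negligible by giving them geometrically decreasing widths.

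\subsection{Organization}
Section \ref{sec:prelim} collects linear estimates, and Section \ref{sec:disp} treats dispersed solutions. Theorems \ref{thm:global}, \ref{thm:blowup} and \ref{thm:shadow} are proved in Sections \ref{sec:pulse}, \ref{sec:blowup} and \ref{sec:arbitrary} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\Box=\partial_t^2-\Delta$, $u=t-r$ and $v=t+r$. Note that
\begin{equation}\label{eq:brackets}
\jb v\le2\jb u\min\{\jb t,\jb r\}.
\end{equation}
Let $\M_sg(x)$ be the mean of $g$ over the sphere of centre $x$ and radius $s$. The free evolution and the Duhamel operator are
\[
S(g_0,g_1)=\partial_t(t\M_tg_0)+t\M_tg_1,\qquad \D f(t)=\int_0^t(t-s)\M_{t-s}f(s)\,ds .
\]
The operator $\D$ is positive, and its value at a point involves only the backward light cone of that point. In Sections \ref{sec:prelim}--\ref{sec:pulse}, implicit constants depend only on $p,\kappa,q$ unless stated otherwise.

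\subsection{Standard results}
Since $p>2$, we have $F\in C^2$. By the classical local theory \cite{John,Sogge}, our data determine a unique maximal $C^2$ solution on $[0,T^*)\times\R^3$ which is bounded on $[0,T]\times\R^3$ for each $T<T^*$. It satisfies
\[
\Phi=S\Phi[0]+\mu\D F(\Phi),
\]
it obeys finite speed of propagation, and it is unbounded if $T^*<\infty$.

For radial $g$ and $f$, with $r'=(v'-u')/2$,
\begin{equation}\label{eq:radial}
t\M_tg=\frac1{2r}\int_{|u|}^v\rho\,g(\rho)\,d\rho,\qquad
\D f=\frac1{4r}\int_{|u|}^v\int_{-v'}^ur'f(u',v')\,du'\,dv' .
\end{equation}
At $r=0$, averages over $[u,v]$ are read as point values. By positivity, \eqref{eq:radial} also gives upper bounds for non-radial functions in terms of $\bar g$ and $\bar f$. For $k>0$,
\begin{equation}\label{eq:average}
\frac1r\int_{|u|}^v\jb s^{-1-k}\,ds\lesssim_k\jb v^{-1}\jb u^{-k}.
\end{equation}
Indeed, if $\jb v\le4\jb u$ we use that the interval has length at most $2r$. Otherwise $r\gtrsim\jb v$, and we integrate to infinity.

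\begin{lemma}\label{lem:linear}
If $k>0$ and $|g_0|+r(|\nabla g_0|+|g_1|)\le\jb r^{-1-k}$, then $|S(g_0,g_1)|\lesssim_k\jb v^{-1}\jb u^{-k}$.
\end{lemma}
\begin{proof}
We have $|S(g_0,g_1)|\le\M_t|g_0|+t\M_t(|\nabla g_0|+|g_1|)$. The second term is handled by \eqref{eq:radial} and \eqref{eq:average}. The first is at most $1$, and also at most $\frac{v-|u|}{2rt}\jb u^{-k}\le2v^{-1}\jb u^{-k}$.
\end{proof}

The next lemma, a form of John's estimate, is immediate from \eqref{eq:radial} and \eqref{eq:average}.

\begin{lemma}\label{lem:john}
At a point with null coordinates $(u,v)$,
\[
|\D f|\lesssim\Theta\,\sup_{v'\ge|u|}\jb{v'}^{1+\kappa}\int_{-v'}^ur'\bar f\,du' .
\]
In particular, if $r|f|\le\jb v^{-1-\kappa}G(u)$, then $|\D f|\lesssim\Theta\int_{-\infty}^uG$. This applies when $|f|\le\jb v^{-p}G(u)$ or $|f|\le\jb v^{-3}G(u)$. Since $\kappa p>1$, it gives $\D(\Theta^p)\lesssim\Theta$.
\end{lemma}

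We also need the wake of a spherical pulse. For $\rho>0$, define
\begin{equation}\label{eq:zeta}
\zeta_\rho(t,x)=\frac{\one_{u\ge-\rho}}{4r}\int_{\max\{u,\rho\}}^{\max\{v,\rho\}}\Big(\frac{s+\rho}2\Big)^{1-p}ds
=\frac{2^{p-3}}{p-2}\,\one_{u\ge-\rho}\,\frac{\gamma_\rho(u)-\gamma_\rho(v)}r,
\end{equation}
where $\gamma_\rho(s)=(\rho+\max\{s,\rho\})^{2-p}$.

\begin{lemma}\label{lem:wake}
For $G\in C_c(0,\infty)$ we have $\D\big(r^{-p}G(r-t)\big)=\int G(\rho)\,\zeta_\rho\,d\rho$. Moreover $0\le\zeta_\rho\lesssim\jb v^{-1}\jb u^{2-p}$, uniformly for $\rho$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
Substitute $\rho=-u'$ in \eqref{eq:radial}, and note that $\max\{|u|,\rho\}=\max\{u,\rho\}$ when $u\ge-\rho$. The bound follows from \eqref{eq:average}.
\end{proof}

\section{Global existence near dispersed solutions}\label{sec:disp}

Put $a=1/q$. By \eqref{eq:exponents}, $0<a<1$ and $ap\le a+2$. For $0<\ell\le1$, let
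\[
\Xi=\Xi_\ell=\big(1+(r+\ell)^{-a}\big)\Theta .
\]
Then $r\,\Xi\le2\jb u^{-\kappa}$ and $\Theta\le\Xi_1\le2\Theta$.

\begin{lemma}\label{lem:xi}
We have $\D(\Xi^p)\lesssim\Xi$, uniformly in $\ell$.
\end{lemma}
\begin{proof}
We have $\Xi^p\lesssim\Theta^p+f$ with $f=(r+\ell)^{-a-2}\jb v^{-2}$. By Lemma \ref{lem:john} it suffices to treat $f$. Integrating in $u'$ in \eqref{eq:radial} gives
\[
\D f\lesssim\frac1r\int_{|u|}^v\jb{v'}^{-2}(v'-u+\ell)^{-a}\,dv' .
\]
The range $v'-u\ge2$ contributes $O(\Theta)$, by \eqref{eq:average}. With $r_*=\min\{r,1\}$, the remaining range contributes at most
\[
\frac{\jb u^{-2}}r\int_0^{2r_*}(s+\ell)^{-a}\,ds\lesssim\jb u^{-2}\jb r^{-1}(r_*+\ell)^{-a}\lesssim\Xi,
\]
where we used \eqref{eq:brackets}.
\end{proof}

If $|\psi|\le K\Theta_L$ with $L\ge1$, then $\jb{v/L}^{1-p}\le L^{1+\kappa}\jb v^{-1-\kappa}$ gives
\begin{equation}\label{eq:potential}
|\psi|^{p-1}\le K^{p-1}\jb v^{-1-\kappa}V_L(u),\qquad V_L(u)=L^{\kappa-1}\jb{u/L}^{-\kappa(p-1)}\le1 .
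\end{equation}
Since $\kappa<1<\kappa p$, we have, uniformly in $L$,
\begin{equation}\label{eq:kernel}
\int_\R V_L(u)\jb u^{-\kappa}\,du\le\int_\R|s|^{-\kappa}\jb s^{-\kappa(p-1)}\,ds<\infty .
\end{equation}

\begin{proposition}[Stability]\label{prop:stability}
Given $K\ge0$, there are $\eta_1,C>0$, independent of $L\ge1$ and $\ell\in(0,1]$, such that the following holds. Let $\Phi$ be a maximal solution of \eqref{eq:nlw}. Let $\psi$ and $P$ be bounded continuous functions on $[0,\infty)\times\R^3$ with $|\psi|\le K\Theta_L$, and set
\[
\mathcal R=S\Phi[0]+\mu\D F(\psi+P)-\psi-P .
\]
Assume that $\D(|P|^{p-1}\Xi)\le\eta_1\Xi$ and $|\mathcal R|\le\eta\,\Xi$, with $0<\eta\le\eta_1$. Then $\Phi$ is global and $|\Phi-\psi-P|\le C\eta\,\Xi$.
\end{proposition}
\begin{proof}
The function $\phi=\Phi-\psi-P$ satisfies
\[
\phi=\mathcal R+\mu\D\big[F(\psi+P+\phi)-F(\psi+P)\big].
\]
The bracket is bounded by a multiple of $(|\psi|^{p-1}+|P|^{p-1}+|\phi|^{p-1})|\phi|$. Fix a solid backward cone $\mathcal C$ with vertex in $\{t<T^*\}$. Let $N(T)$ be the supremum of $|\phi|/\Xi$ over $\mathcal C\cap\{t\le T\}$. Let $n(u)$ be the same supremum restricted further to $t-r\le u$, or zero if that set is empty. Lemmas \ref{lem:john} and \ref{lem:xi} and the bound \eqref{eq:potential} give
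\[
n(u)\lesssim\eta+\eta_1N(T)+N(T)^p+K^{p-1}\int_{-\infty}^uV_L(u')\jb{u'}^{-\kappa}n(u')\,du' .
\]
By Gr\"onwall's inequality and \eqref{eq:kernel},
\[
N(T)\le C_1\big(\eta+\eta_1N(T)+N(T)^p\big),\qquad C_1=C_1(p,\kappa,q,K)\ge1 .
\]
Choose $\eta_1$ with $C_1\eta_1\le\frac14$ and $C_1(4C_1\eta_1)^{p-1}\le\frac14$. Then $N(T)\le4C_1\eta$ implies $N(T)\le2C_1\eta$. As $N$ is continuous and $N(0)\le\eta$, we get $|\phi|\le2C_1\eta\,\Xi$ on $\mathcal C$. The cone was arbitrary, so $\Phi$ is bounded and $T^*=\infty$.
\end{proof}

Next we check that the dispersed data of \cite{DWZ} generate backgrounds to which Theorem \ref{thm:global} applies. Condition \eqref{eq:dispersed} is part of the hypothesis of \cite[Theorem 1.2]{DWZ}.

\begin{proposition}\label{prop:dispersed}
Let $p>5$ and $\kappa=\frac12$. Suppose that $g=(\nabla\psi_0,\psi_1)$ satisfies
\begin{equation}\label{eq:dispersed}
\sum_{|I|\le2}\Big(\epsilon\|\jb x^{|I|}\nabla^I\psi_0\|_{L^2}+\epsilon\|\jb x^{|I|+1}\nabla^Ig\|_{L^2}+\epsilon^{-1}\|\jb x^{|I|}\nabla^I\nabla g\|_{L^2}\Big)\lesssim1 .
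\end{equation}
For small $\epsilon$, the solution $\psi$ with data $(\psi_0,\psi_1)$ is global and $|\psi|\lesssim\epsilon^{1/2}\Theta(\epsilon t,\epsilon x)$. In particular $|\psi|\le\Theta_{1/\epsilon}$.
\end{proposition}
\begin{proof}
Sobolev's inequality on the ball of centre $x$ and radius $\jb x/4$ shows that $\psi_0\to0$ at infinity, $|g|\lesssim\epsilon^{-1}\jb r^{-5/2}$ and $|\nabla g|\lesssim\epsilon\jb r^{-3/2}$. Integrating from infinity gives $|g|\lesssim\epsilon r^{-1/2}$, and then
\[
|\psi_0|+r|g|\lesssim\epsilon^{1/2}\jb{\epsilon r}^{-3/2}.
\]
By Lemma \ref{lem:linear}, the rescaled solution $\epsilon^{-2/(p-1)}\psi(t/\epsilon,x/\epsilon)$ has free part $O(\epsilon^{\frac12-\frac2{p-1}}\Theta)$. This is small since $p>5$. Apply Proposition \ref{prop:stability} to the rescaled solution, with both comparison functions equal to zero and $\ell=1$.
\end{proof}

\section{Global existence for short-pulse data}\label{sec:pulse}

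\subsection{Proof of Theorem \ref{thm:global}}
We may assume $\eta>0$. We apply Proposition \ref{prop:stability} with $P=W$ and
\[
\ell=\min\{1,(\eta/\|b\|_{L^\infty})^q\},
\]
where $\ell=1$ if $b=0$. Implicit constants may now depend on $K$. By H\"older's inequality, $\|\bar w_0\|_{L^m}\lesssim\eta$ for $1\le m\le p$, and hence $\|\bar b\|_{L^q}\lesssim\eta$.
\smallskip

\noindent\textbf{Step 1: The free evolution.} Since $rW$ depends only on $r-t$ and $\omega$, we have $\Box W=-r^{-2}\Delta_\omega W$. Also $W[0]=(w_0,w_1-b)$. Therefore
\begin{equation}\label{eq:free}
S(w_0,w_1)-W=S(0,b)+\D(r^{-2}\Delta_\omega W).
\end{equation}
On the support of $W$ we have $r\ge t+\frac12$, so $r\sim\jb v$. Thus
\[
|W|\lesssim\jb v^{-1}\bar w_0(-u),\qquad |r^{-2}\Delta_\omega W|\lesssim\jb v^{-3}\,\overline{\Delta_\omega w_0}(-u).
\]
By Lemma \ref{lem:john}, the last term of \eqref{eq:free} is $O(\eta\Theta)$. By \eqref{eq:radial} and H\"older's inequality,
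\[
|S(0,b)|\le\frac1{2r}\int_{|u|}^v\rho\,\bar b(\rho)\,d\rho\lesssim\one_{|u|\le2}\min\{\|b\|_{L^\infty},\eta r^{-a},\eta r^{-1}\}\lesssim\eta\,\Xi .
\]
In the last step we used $\|b\|_{L^\infty}\le\eta\ell^{-a}$ in the region $r\le\ell$.
\smallskip

\noindent\textbf{Step 2: The nonlinear terms.} Using \eqref{eq:potential}, we have
\begin{gather*}
|W|^p\lesssim\jb v^{-p}\bar w_0(-u)^p,\qquad |W|^{p-1}\Xi\lesssim\jb v^{-p}\bar w_0(-u)^{p-1},\\
r|\psi|^{p-1}|W|\lesssim\jb v^{-1-\kappa}\bar w_0(-u).
\end{gather*}
Since $|F(\psi+W)-F(\psi)|\lesssim|W|^p+|\psi|^{p-1}|W|$, Lemma \ref{lem:john} yields
\[
\D|F(\psi+W)-F(\psi)|\lesssim(\eta^p+\eta)\Theta,\qquad \D(|W|^{p-1}\Xi)\lesssim\eta^{p-1}\Theta .
\]

\noindent\textbf{Step 3: Conclusion.} Because $\psi$ is a solution,
\[
\mathcal R=S(w_0,w_1)-W+\mu\D\big[F(\psi+W)-F(\psi)\big]=O(\eta\,\Xi).
\]
For small $\eta_0$, Proposition \ref{prop:stability} shows that $\Phi$ is global and $|\Phi-\psi-W|\lesssim\eta\,\Xi$. This gives \eqref{eq:decay}, since $\eta\ell^{-a}=\max\{\eta,\|b\|_{L^\infty}\}$. \qed

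\subsection{The data of Dong, Wyatt and Zhao}\label{sec:DWZ}
Let $p>5$, $\kappa=\frac12$ and $q=\frac{p-1}2$, and move the initial time of \cite{DWZ} to zero. The pulses there are supported in $1-2\epsilon\le r\le1-\epsilon$, and $w_0$, $\Delta_\omega w_0$ and $w_1+\partial_rw_0$ are all $O(\epsilon^{1/2})$. Proposition \ref{prop:dispersed} and Theorem \ref{thm:global}, with $K=1$ and $L=1/\epsilon$, give a global solution with
\[
|\Phi|\lesssim\epsilon^{1/2}\jb{\epsilon(t+r)}^{-1}\jb{\epsilon(t-r)}^{-1/2}.
\]
This implies the bound $|\Phi|\lesssim\epsilon^{-1}\jb{t+r}^{-1}\jb{t-r}^{-1/2}$ of \cite{DWZ}.

\section{Blow-up for short-pulse data}\label{sec:blowup}

In this section $\mu=1$, and $\Phi_\pm=\max\{\pm\Phi,0\}$. We use a version of Keller's comparison argument \cite{Keller}.

\begin{lemma}\label{lem:ode}
Let $\mathcal C'=\{t\ge t_1,\ |x-x_1|\le t_1+H-t\}$ with $t_1\ge0$, and let $M>0$. If $\Phi$ is continuous and $\Phi\ge M+\D(\one_{\mathcal C'}\Phi_+^p)$ on $\mathcal C'$, then $M^{p-1}H^2\le C_p$.
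\end{lemma}
\begin{proof}
Let $y(t)$ be the minimum of $\Phi$ on the slice of $\mathcal C'$ at time $t$. Then
\[
y(t)\ge Y(t):=M+\int_{t_1}^t(t-s)y(s)^p\,ds .
\]
So $Y''\ge Y^p$, $Y(t_1)=M$ and $Y'(t_1)=0$. Hence $(Y')^2\ge\frac2{p+1}(Y^{p+1}-M^{p+1})$, and integration gives $H\lesssim M^{-(p-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}(i)]
Replacing $\Phi$ by $-\Phi$, we may assume $c_0:=\int F(h(\sigma,\omega_0))\,d\sigma>0$. Fix $\Lambda$ so that $(c_0/16)^{p-1}\Lambda/16>C_p$. Define $T$, $M$ and $\theta$ by
\[
M=A^p\epsilon T,\qquad M^{p-1}T^2=\Lambda,\qquad \theta=M/A .
\]
A direct computation gives
\[
T^{p+1}=\Lambda(A^p\epsilon)^{1-p},\qquad \theta^{p+1}=\Lambda A^{p-1}\epsilon^2,\qquad \frac\epsilon T=\frac{\theta^p}\Lambda,\qquad \frac{A\epsilon}M=\frac{T\theta^{p-1}}\Lambda .
\]
Thus $T$, $\theta$, $\epsilon/T$ and $A\epsilon/M$ are all $o(1)$. Here $o(1)$ denotes a quantity that tends to zero as the constant $C$ of the theorem tends to infinity, uniformly in $A$ and $\epsilon$. Implicit constants may depend on $h$.

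Suppose that $T^*>T$. We work in the cone $\mathcal C=\{t\ge0,\ |x-\omega_0|\le T-t\}$, where $r=1+O(T)$. Let $W$ be as in Theorem \ref{thm:global}. It is supported in the layer $\mathcal L=\{1\le r-t\le1+\epsilon\}$, and $\Phi$ vanishes ahead of this layer. By \eqref{eq:free} and \eqref{eq:radial}, on $\mathcal C$ we have
\begin{equation}\label{eq:layer}
|S\Phi[0]-W|\lesssim A\epsilon=o(M),\qquad \D\one_{\mathcal L}\lesssim\epsilon T .
\end{equation}

\noindent\textbf{Step 1: Inside the layer.} The set $\mathcal C\cap\{r-t\ge1\}$ contains the backward cone of each of its points. As long as $|\Phi-W|\le A$ on this set, \eqref{eq:layer} gives the better bound
\[
|\Phi-W|\lesssim A\epsilon+A^p\epsilon T\lesssim\theta A .
\]
By continuity, the better bound holds throughout the set. Since $|\omega-\omega_0|\lesssim T$, it follows that
\[
F(\Phi)=A^p\Big(r^{-p}F\big(h(\tfrac{r-t-1}\epsilon,\omega_0)\big)+o(1)\Big)\qquad\text{on }\mathcal C\cap\mathcal L .
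\]

\noindent\textbf{Step 2: Behind the layer.} Let $\mathcal B=\mathcal C\cap\{r-t<1\}$. On $\mathcal B$, formula \eqref{eq:zeta} gives $\zeta_\rho=\frac14(v-1)_++O(\epsilon+T^2)$ for $1\le\rho\le1+\epsilon$. By Step 1, Lemma \ref{lem:wake} and \eqref{eq:layer}, there is a positive $\delta=o(1)$ such that
\begin{equation}\label{eq:behind}
\Phi\ge\frac{c_0M}{4T}(v-1)_+-\delta M+\D(\one_{\mathcal B}\Phi_+^p)-\D(\one_{\mathcal B}\Phi_-^p)\qquad\text{on }\mathcal B .
\end{equation}
Let $n(t)$ be the supremum of $\Phi_-$ over the part of $\mathcal B$ up to time $t$, and let
\[
y(t)=\delta M+\int_0^t(t-s)n(s)^p\,ds .
\]
Then $n\le y\le\delta M+T^2y^p$. Once $2^p\delta^{p-1}\Lambda<1$, continuity gives $y\le2\delta M$. Hence $\D(\one_{\mathcal B}\Phi_-^p)\le\delta M$ on $\mathcal B$.
\smallskip

\noindent\textbf{Step 3: Conclusion.} The cone $\mathcal C'=\mathcal C\cap\{t\ge3T/4\}$ lies in $\mathcal B$, and $v-1\ge T/2$ on it. For small $\delta$, \eqref{eq:behind} therefore gives $\Phi\ge c_0M/16+\D(\one_{\mathcal C'}\Phi_+^p)$ on $\mathcal C'$. By our choice of $\Lambda$, this contradicts Lemma \ref{lem:ode} with $H=T/4$.
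\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}(ii)]
Here $S\Phi[0]\ge0$, so $\Phi_-\le\D(\Phi_-^p)$, and $\Phi\ge0$ by Gr\"onwall's inequality. Suppose that $T^*>\frac32$. Take $\mathcal C'$ as in Lemma \ref{lem:ode}, with $t_1=1$, $|x_1|=3H$ and $H\in\{\epsilon,\frac12\}$. On $\mathcal C'$ we have $|u|\le1$, $v\ge1+\epsilon$ and $r\le4H$. So \eqref{eq:radial} gives $S\Phi[0]\ge B\epsilon/(8H)$ there, and the lemma yields $(B\epsilon/H)^{p-1}H^2\lesssim1$. The two choices of $H$ give $B\lesssim\epsilon^{-2/(p-1)}$ and $B\lesssim\epsilon^{-1}$.
\end{proof}

\section{Global existence for arbitrary data with added pulses}\label{sec:arbitrary}

\subsection{Density of sources carried by light cones}
Let
\[
\Omega=\jb v^{-2-\kappa}\big(\jb u^{-2}+\jb t^{-2}\big).
\]
Let $X$ be the Banach space of continuous functions $f$ on $[0,\infty)\times\R^3$ such that $f/\Omega\to0$ at infinity, with norm $\sup|f|/\Omega$. By Lemma \ref{lem:john},
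\begin{equation}\label{eq:X}
|\D f|\lesssim\|f\|_X\,\Theta .
\end{equation}
For $\alpha\in C_c(\R^3\times(0,\infty))$, define
\[
f_\alpha(t,x)=\int_{\R^3}\alpha(y,|x-y|-t)\,|x-y|^{-p}\,dy .
\]
This function is $O(\jb v^{-p})$ and is supported where $|u|$ is bounded, so $f_\alpha\in X$. By Lemma \ref{lem:wake} and translation,
\begin{equation}\label{eq:superposition}
\D f_\alpha(t,x)=\iint\alpha(y,\rho)\,\zeta_\rho(t,x-y)\,d\rho\,dy .
\end{equation}

\begin{proposition}\label{prop:dense}
The functions $f_\alpha$ form a dense subspace of $X$.
\end{proposition}
\begin{proof}
By the Hahn--Banach and Riesz theorems, it suffices to consider a Radon measure $\nu$ with $\int\Omega\,d|\nu|<\infty$ that annihilates every $f_\alpha$, and to show that $\nu=0$.

Let $\mathcal S$ be the complex Schwartz space on $\R^3$, and let $|D|=\sqrt{-\Delta}$. Let $\mathcal S_0\subset\mathcal S$ consist of those $g$ with $\hat g\in C_c^\infty(\R^3\setminus\{0\})$. We shall combine Lemma \ref{lem:linear}, for $k=p+1$, with the following consequence of \eqref{eq:brackets}:
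\begin{equation}\label{eq:dominate}
\jb t^{1-p}\jb v^{-1}\jb u^{-p-1}\lesssim\jb v^{-p}\jb u^{-2}\le\Omega .
\end{equation}

\noindent\textbf{Step 1: The orthogonality relation.} For $\alpha=g(y)\chi(\rho)$ we have
\[
f_\alpha=4\pi\int\chi(\rho)\,(t+\rho)^{2-p}\M_{t+\rho}g\,d\rho .
\]
By Lemma \ref{lem:linear} and \eqref{eq:dominate}, $(t+\rho)^{2-p}|\M_{t+\rho}g|$ is bounded by $\Omega$ times a Schwartz seminorm of $g$, locally uniformly in $\rho>0$. Its signed version therefore has a $\nu$-integral that is continuous in $(g,\rho)\in\mathcal S\times(0,\infty)$. Since $s\M_s=|D|^{-1}\sin(s|D|)$, we conclude that
\begin{equation}\label{eq:orth}
\int(t+\rho)^{1-p}\,\frac{\sin((t+\rho)|D|)}{|D|}g\;d\nu=0\qquad\text{for all }g\in\mathcal S,\ \rho>0 .
\end{equation}

\noindent\textbf{Step 2: Separating the two half-waves.} For $g\in\mathcal S_0$ and $\operatorname{Re}z>0$, set
\[
I_\pm(g,z)=\int(t+z)^{1-p}\,e^{\pm it|D|}g\;d\nu .
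\]
We have $e^{\pm it|D|}g=S(g,\pm i|D|g)$. So Lemma \ref{lem:linear} and \eqref{eq:dominate} show that $I_\pm(g,\cdot)$ is holomorphic. They also show that on $\operatorname{Re}z\ge1$ it is bounded by Schwartz seminorms of $g$ and $|D|g$.

Applying \eqref{eq:orth} to $2i|D|e^{i\rho|D|}g$ gives, for real $z=\rho>0$,
\[
I_-(g,z)=I_+\big(e^{2iz|D|}g,z\big).
\]
Since $\hat g$ has compact support away from the origin, the right side is also holomorphic in $z$. So the identity holds for $\operatorname{Re}z>0$. Now take $z=1+iy$ and let $y\to+\infty$. All Schwartz seminorms of $e^{2iz|D|}g$ and $|D|e^{2iz|D|}g$ decay exponentially, so
\[
|I_-(g,1+iy)|\lesssim e^{-cy}\quad(y\ge0)\qquad\text{for some }c>0 .
\]
On the other hand, a bounded holomorphic function $I\not\equiv0$ on the half-plane $\operatorname{Re}z\ge1$ satisfies $\int_\R(1+y^2)^{-1}\log|I(1+iy)|\,dy>-\infty$; see \cite[Chapter III]{Koosis}. Hence $I_-(g,\cdot)\equiv0$.
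\smallskip

\noindent\textbf{Step 3: Localising in time.} Differentiating $I_-(g,z)$ at $z=1$ shows that the finite measure $(1+t)^{1-p}(e^{-it|D|}g)\,\nu$ annihilates every polynomial in $(1+t)^{-1}$. By the Weierstrass theorem,
\begin{equation}\label{eq:time}
\int\chi(t)\,e^{-it|D|}g\;d\nu=0\qquad\text{for all }\chi\in C_c([0,\infty)),\ g\in\mathcal S_0 .
\end{equation}
Take a partition of unity $\{\chi_i\}$ in time, with $\chi_i$ supported near $t_i$. Apply \eqref{eq:time} to $\chi\chi_i$ and $e^{it_i|D|}g$, and sum over $i$. As the mesh tends to zero, $\sum_i\chi\chi_i\,e^{-i(t-t_i)|D|}g\to\chi g$ in the norm of $X$. Thus $\nu$ annihilates $\chi(t)g(x)$ for all $g\in\mathcal S_0$.
\smallskip

\noindent\textbf{Step 4: Low frequencies.} Let $g\in C_c^\infty(\R^3)$, and let $\varphi\in C_c^\infty(\R^3)$ equal $1$ near the origin. For $R\ge1$, the function $g_R=(\varphi(D/R)-\varphi(RD))g$ lies in $\mathcal S_0$. As $R\to\infty$, we have $\varphi(D/R)g\to g$ in $\mathcal S$, while
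\[
|\varphi(RD)g|\lesssim(R+r)^{-3}\le R^{\kappa-1}\jb r^{-2-\kappa}.
\]
On the support of $\chi$ we have $\Omega\gtrsim\jb r^{-2-\kappa}$. Since $\kappa<1$, it follows that $\chi g_R\to\chi g$ in the norm of $X$. So $\nu$ annihilates every product $\chi(t)g(x)$, and $\nu=0$.
\end{proof}

\subsection{Reduction to finitely many cones}
Fix $\alpha\in C_c(\R^3\times(0,\infty))$. Tile $\R^4$ by closed cubes of side $d$. Let $Q_1,\dots,Q_J$ be those that meet the support of $\alpha$, and put $\alpha_j=\int_{Q_j}\alpha$.

\begin{lemma}\label{lem:riemann}
Let $\delta>0$. If $d$ is small enough, then for every choice of points $(y_j,\rho_j)\in Q_j$,
\[
\Big|\D f_\alpha(t,x)-\sum_j\alpha_j\,\zeta_{\rho_j}(t,x-y_j)\Big|\le\delta\,\Theta(t,x)\qquad\text{on }[0,\infty)\times\R^3 .
\]
\end{lemma}
\begin{proof}
For small $d$ the cubes lie in a fixed compact subset of $\R^3\times(0,\infty)$. Constants below depend on this set and on $\alpha$, but not on $(t,x)$ or $d$. By \eqref{eq:superposition}, the error is at most a constant times $\sum_j|Q_j|\,o_j$, where $o_j$ is the oscillation of $(y,\rho)\mapsto\zeta_\rho(t,x-y)$ on $Q_j$. Lemma \ref{lem:wake} gives
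\[
o_j\lesssim\jb u^{2+\kappa-p}\,\Theta .
\]
Since $\kappa<p-2$, we can choose $U$ so that the error is at most $\delta\Theta$ whenever $|u|\ge U$.

Now let $|u|\le U$ and $d\le\theta\le1$. Call a cube bad if it meets $\{|x-y|\le\theta\}$ or the graph $\{\rho=|x-y|-t\}$. The bad cubes have total volume $O(\theta^3+d)$, so they contribute $O(\theta^3+d)\,\Theta$. On any other cube, the indicator function in \eqref{eq:zeta} is constant and $|x-y|\gtrsim_{U,\theta}\jb v$. Moreover $\gamma_\rho(s)$ is bounded and Lipschitz in $(s,\rho)$. Hence $o_j\lesssim_{U,\theta}d\,\Theta$ on these cubes. Choose first $\theta$ and then $d$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shadow}}
Fix $K$ with $|\Psi|\le K\Theta$, and let $\eta_1$ and $C$ be the constants of Proposition \ref{prop:stability}. Let $\delta>0$ satisfy $3\delta\le\eta_1$ and $6C\delta\le\eta$. Put
\[
f=\Box\Psi-\mu F(\Psi)\in X,\qquad\text{so that}\qquad \Psi=S\Psi[0]+\mu\D F(\Psi)+\D f .
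\]

\noindent\textbf{Step 1: Choice of the pulses.} By Proposition \ref{prop:dense} and \eqref{eq:X}, there is $\alpha$ with $|\D f-\D f_\alpha|\le\delta\Theta$. Take $d$, $Q_j$ and $\alpha_j$ as in Lemma \ref{lem:riemann}, and let $(y_j,\rho_j)$ be the centre of $Q_j$. Fix $h\in C_c^\infty(0,1)$ with $h\ge0$ and $\int h^p=1$. Define $\lambda_j\in\R$ by $\mu F(\lambda_j)=\alpha_j$. For $0<\theta<1$ and $0<\epsilon\le\min\{1,d/2\}$, set $\epsilon_j=\theta^j\epsilon$ and
\[
W_j=\frac{\lambda_j\,\epsilon_j^{-1/p}}{|x-y_j|}\,h\Big(\frac{|x-y_j|-t-\rho_j}{\epsilon_j}\Big),\qquad W=\sum_{j=1}^JW_j .
\]
Then $W$ has the form $W^\epsilon$ of the theorem, with $h_j(\sigma)=\lambda_j\theta^{-j/p}h(\theta^{-j}\sigma)$. It solves $\Box W=0$ for $t\ge0$. By Lemma \ref{lem:wake},
\[
\mu\sum_j\D F(W_j)=\int_0^1h(\sigma)^p\sum_j\alpha_j\,\zeta_{\rho_j+\epsilon_j\sigma}(t,x-y_j)\,d\sigma .
\]
For each $\sigma\in[0,1]$ the point $(y_j,\rho_j+\epsilon_j\sigma)$ lies in $Q_j$. Lemma \ref{lem:riemann} therefore gives
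\begin{equation}\label{eq:match}
\Big|\mu\sum_j\D F(W_j)-\D f\Big|\le2\delta\,\Theta .
\end{equation}

\noindent\textbf{Step 2: Interactions.} From here on, implicit constants may depend on everything chosen so far except $\theta$ and $\epsilon$. Let $\mathcal L_j=\{0\le|x-y_j|-t-\rho_j\le\epsilon_j\}$. A translation in $x$ changes our weights by bounded factors. So Lemma \ref{lem:john}, applied with centre $y_j$, gives the second of the bounds
\begin{equation}\label{eq:thin}
|W_j|\lesssim\epsilon_j^{-1/p}\jb v^{-1}\one_{\mathcal L_j},\qquad \D\big(\jb v^{-p}\one_{\mathcal L_j}\big)\lesssim\epsilon_j\,\Theta .
\end{equation}
Let $\Psi_j=\Psi+W_1+\dots+W_j$, with $\Psi_0=\Psi$ and $\epsilon_0=\epsilon$. Then $|\Psi_j|\lesssim\epsilon_j^{-1/p}\jb v^{-1}$. We telescope:
\[
E:=F(\Psi+W)-F(\Psi)-\sum_jF(W_j)=\sum_j\big[F(\Psi_{j-1}+W_j)-F(\Psi_{j-1})-F(W_j)\big].
\]
The $j$th bracket is $O\big(|\Psi_{j-1}|^{p-1}|W_j|+|\Psi_{j-1}||W_j|^{p-1}\big)$. Hence, by \eqref{eq:thin},
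\[
\D|E|\lesssim\sum_j\Big[\Big(\frac{\epsilon_j}{\epsilon_{j-1}}\Big)^{\frac{p-1}p}+\Big(\frac{\epsilon_j}{\epsilon_{j-1}}\Big)^{\frac1p}\Big]\Theta\lesssim\theta^{1/p}\,\Theta .
\]
Fix $\theta$, independently of $\epsilon$, so that $\D|E|\le\delta\Theta$. This fixes the profiles $h_j$. The bounds \eqref{eq:thin} also give
\[
\D\big(|W|^{p-1}\Xi_1\big)\lesssim\sum_j\epsilon_j^{1/p}\,\Theta ,
\]
so the left side is at most $\eta_1\Xi_1$ for all small $\epsilon$.
\smallskip

\noindent\textbf{Step 3: Conclusion.} Let $\Phi$ be the maximal solution with data $\Psi[0]+W[0]$. We apply Proposition \ref{prop:stability} with $\psi=\Psi$, $P=W$ and $L=\ell=1$. Since $SW[0]=W$, the residual is
\[
\mathcal R=\mu\D\big[F(\Psi+W)-F(\Psi)\big]-\D f=\mu\D E+\Big(\mu\sum_j\D F(W_j)-\D f\Big).
\]
By Step 2 and \eqref{eq:match}, $|\mathcal R|\le3\delta\Theta$. Therefore $\Phi$ is global and $|\Phi-\Psi-W|\le3C\delta\,\Xi_1\le\eta\,\Theta$. \qed

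\subsection{Proof of Corollary \ref{cor:dense}}
(i) We may assume $s\ge0$. Every pair in $C_c^\infty\times C_c^\infty$ equals $\Psi[0]$ for some $\Psi$ as in Theorem \ref{thm:shadow}. So it suffices to show that $W^\epsilon[0]\to0$ in $H^s\times H^{s-1}$. In polar coordinates about its centre, each pulse has data $(w_0,w_1)$ with
\[
w_1=-\operatorname{div}(\omega w_0)+w_0/r .
\]
Interpolation between $L^2$ and $H^1$ gives $\|w_0\|_{H^s}+\|\omega w_0\|_{H^s}\lesssim\epsilon^{\frac12-\frac1p-s}$. Hence $\|w_1\|_{H^{s-1}}$ obeys the same bound, and it tends to zero.

(ii) Let $m<p$. On compact sets, $\|W^\epsilon\|_{L^m}\lesssim\epsilon^{\frac1m-\frac1p}\to0$. Taking first $\eta$ and then $\epsilon$ small in Theorem \ref{thm:shadow}, we see that every $\Psi\in C_c^\infty([0,\infty)\times\R^3)$ is an $L^m_{\rm loc}$ limit of global solutions. Such $\Psi$ are dense.

If $m\ge p$, convergence of $\Phi_n$ in $L^m_{\rm loc}$ implies convergence of $F(\Phi_n)$ in $L^1_{\rm loc}$. Every limit of solutions then solves \eqref{eq:nlw} in the sense of distributions. The constant function $1$ does not, so solutions are not dense. \qed

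\end{document}
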